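\documentclass[12pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem*{thm}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Rank moments of quadratic twists]
{Rank moments of quadratic twists:\\ a short proof with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis for the quadratic twists of an elliptic curve
over $\Q$, Wong stated an upper bound for the $k$-th moment of a sum over zeros
that majorizes the analytic rank. We give a short proof of an asymptotic formula
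for this moment, with the same hypothesis and length of average, and in a longer
range of $k$. For $k\le3$ the main term is Wong's constant. For $k\ge4$ the
formula shows that his constant is too small, by less than $1.1$ percent, and
gives the correct one. The proof replaces powers of a sum over primes by
elementary symmetric functions, so that only primitive characters occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an elliptic curve $E/\Q$ of conductor $N_E$, the analytic rank $\ran(E)$ is
the multiplicity of $s=1$ as a zero of $L(E,s)$. Conjecturally it equals the rank
of $E(\Q)$. We are concerned with its size on the quadratic twists $E_D$, where
$D$ ranges over all non-zero integers, square-free or not.

Under the generalized Riemann hypothesis (GRH) for the functions $L(E_D,s)$,
Goldfeld \cite{Go} used Weil's explicit formula to bound the mean of $\ran(E_D)$
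by $3.25$, and Heath-Brown \cite{HB} lowered the bound to $3/2$. A recent preprint
\cite{OA} announces an unconditional proof that the mean over square-free $D$ is
$1/2$. It does not treat higher moments of the analytic rank, and we do not use it.

Higher moments were taken up by Wong \cite{Wo}, in work later published jointly
with Miller \cite{MW}. Our comparisons are with the text of \cite{Wo}. Write the
non-trivial zeros of $L(E_D,s)$, with multiplicity, as $1+i\tau_D$, and put
$$
Z(D)=\ran(E_D)+\sum_{\tau_D\ne0}
 \Bigl(\frac{\sin(\tau_D(\log x)/2)}{\tau_D(\log x)/2}\Bigr)^2,
\qquad X_k=x^{k/2}\log^{2k+2}x .
$$
Under GRH we have $Z(D)\ge\ran(E_D)$. The main theorem of \cite{Wo} asserts that,
under GRH, for $k=o(\log\log\log x)$ and a non-negative $C^3$ weight $W$ with
compact support in $(0,1)$ or $(-1,0)$,
\begin{equation}\label{wong}
\sum_D Z(D)^k\,W\leg{D}{X_k}\le\bigl(B_k+o(1)\bigr)\sum_D W\leg{D}{X_k},
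\end{equation}
where
$$
B_k=\frac12\sum_{\pm}\Bigl(k+\frac12\pm\frac1{\sqrt3}\Bigr)^k
   =\sum_{0\le j\le k/2}\binom{k}{2j}\frac1{3^j}\Bigl(k+\frac12\Bigr)^{k-2j}.
$$
We shall evaluate the left side of (\ref{wong}) asymptotically. The constant that
appears is
\begin{equation}\label{Mk}
M_k=\sum_{0\le j\le k/2}\binom{k}{2j}\frac{(2j-1)!!}{3^j}
       \Bigl(k+\frac12\Bigr)^{k-2j},
\qquad (2j-1)!!=\frac{(2j)!}{2^jj!},
\end{equation}
the $k$-th moment of a normal variable with mean $k+1/2$ and variance $1/3$.

Throughout, $x$ is sufficiently large in terms of $E$ and $W$, and implied
constants depend at most on $E$ and $W$ unless a subscript says otherwise. In
particular they never depend on $k$.

\begin{thm}
Let $E/\Q$ be an elliptic curve such that every $L(E_D,s)$ satisfies GRH. Let
$W\ge0$ be a $C^2$ function, not identically zero, with compact support in $(0,1)$
or in $(-1,0)$. Then for all positive integers $k$ with $k^{5k}\le\log x$,
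$$
\sum_D Z(D)^k\,W\leg{D}{X_k}
=\Bigl[M_k+O\Bigl(\frac{k^{2k}}{\sqrt{\log x}}\Bigr)\Bigr]\sum_D W\leg{D}{X_k}.
$$
\end{thm}

The range contains all $k\le\log\log\log x$, and the error term is
$O((\log x)^{-1/10})$ throughout. The theorem therefore decides (\ref{wong}) for
every $k$.

\begin{cor}\label{cor:compare}
Under the hypotheses of the Main Theorem, {\rm(\ref{wong})} holds with $M_k$ in
place of $B_k$, and is then an equality. Moreover
$$
M_k=B_k\quad(k\le3),\qquad\qquad B_k+\tfrac29\le M_k<1.011\,B_k\quad(k\ge4).
$$
Thus {\rm(\ref{wong})} is true as printed for $k\le3$, and false as printed for
$k\ge4$.
\end{cor}

\begin{remark}
The discrepancy comes from a miscount. In \cite[\S5]{Wo} the sum over $r$-tuples
of primes with square product is replaced by a single sum over $(r/2)$-tuples.
This accounts for only one of the $(r-1)!!$ ways of pairing the entries. For $r=4$
the patterns $ppqq$, $pqpq$ and $pqqp$ each contribute $1/9$, which explains why
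$M_4-B_4=2/9$. Gaussian moments are also what one finds for sums over low-lying
zeros in other families \cite{HR,HM}.
\end{remark}

The correction does not affect the rate of exponential decay found in \cite{Wo}
for the proportion of twists of large rank.

\begin{cor}\label{cor:tail}
Let $E$ and $W$ be as in the Main Theorem, and fix $R\ge e$. For all sufficiently
large $X$,
$$
\sum_{\ran(E_D)\ge R}W\leg DX\le 2e^{-\lfloor R/e\rfloor}\sum_D W\leg DX .
$$
\end{cor}

We now describe the proof. The explicit formula shows that $Z(D)$ is essentially
$k+\frac12+\sum_p y_p$, where $y_p=b_p(\frac Dp)$ and the $b_p$ are small. In
\cite{Wo} the powers of this sum are expanded. Primes then repeat, and they are
handled by Gauss sums of imprimitive characters, truncated Perron integrals, and
a multivariable prime number theorem proved in four steps
\cite[\S\S5--7]{Wo}. We work instead with the product $\prod_p(1+zy_p)$, whose
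coefficients involve only distinct primes. Cauchy's inequality for Taylor
coefficients is applied to this product twice. In \S\ref{sec:moments} it recovers
the $k$-th power of the sum from the coefficients, and produces $M_k$ with no
counting of tuples. In \S\ref{sec:dual}, after the functional equation of a
primitive Dirichlet $L$-function, it bounds all the coefficients in terms of one
sum over primes. That sum is estimated by the explicit formula we began with.

\begin{remark}
Several ideas are borrowed. Dualizing a smooth sum over $D$, and applying GRH to
the twists that appear on the dual side, is Heath-Brown's method \cite{HB}. The
computation of the mean and variance follows \cite{Wo}, as does the aim of bounding
an $r$-fold sum over primes by the $r$-th power of a single one. Comparing
$\exp(z\sum y_p)$ with $\prod(1+zy_p)$ is the device used by Salem and Zygmund
\cite{SZ} and by McLeish \cite{Mc} to prove central limit theorems. Sums over
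distinct primes occur in work on $n$-level densities of quadratic Dirichlet
$L$-functions \cite{Ga,ERR}, and separating the variables of a dual sum by a Mellin
transform is standard; see for instance \cite{SY}. For the one-level density of
twists counted with repetition, see \cite{FPS}. We use no result of \cite{Wo},
\cite{MW} or \cite{HB}. The classical facts that we quote are stated where needed,
and none of them involves an average over twists.
\end{remark}

\section{The explicit formula}\label{sec:explicit}

From now on the hypotheses of the Main Theorem are in force. Put
$$
\lambda=\log x\ge4,\qquad X=X_k,\qquad \mu=k+\tfrac12,\qquad
\eta=\sqrt{k/\lambda},\qquad F(u)=\max(0,1-|u|).
$$

Let $A$ be a quadratic twist of $E$. It is modular \cite{BCDT}. Write
$-\frac{L'}{L}(A,s)=\sum_n c_n(A)\Lambda(n)n^{-s}$, so that $|c_n(A)|\le2\sqrt n$
by Hasse's bound. The non-trivial zeros $1+i\tau$ of $L(A,s)$ have $\tau$ real and
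are symmetric under $\tau\mapsto-\tau$. The number of them with $|\tau-t|\le1$ is
$O(\log(N_A(|t|+2)))$ \cite[Proposition 5.7]{IK}, and hence
\begin{equation}\label{count}
\sum_\tau\frac1{1+(\tau-t)^2}\ll\log\bigl(N_A(|t|+2)\bigr)\qquad(t\in\R).
\end{equation}
If $h$ is even, continuous, piecewise smooth and compactly supported, with
$h(0)=1$, then Weil's explicit formula \cite{Me} reads
$$
\sum_\tau\int_\R h(u)e^{i\tau u}\,du
=\log\frac{N_A}{4\pi^2}-2\sum_n\frac{c_n(A)\Lambda(n)}{n}h(\log n)
 -2\int_0^\infty\Bigl(\frac{h(u)}{e^u-1}-\frac{e^{-u}}u\Bigr)du .
$$
We take $h(u)=F(u/\lambda)\cosh(wu)$, where $w$ is complex and $0\le\re w\le3/4$.
Then $h(u)-1\ll\min(1,(1+|w|)u)$ for $0\le u\le1$, and $|h(u)|\le e^{3u/4}$ for
$u\ge1$. So the last integral is $O(\log(|w|+2))$. The function
$$
\Phi(z)=\int_\R F(u/\lambda)e^{zu}\,du=\frac{x^z+x^{-z}-2}{\lambda z^2}
$$
is even, and the symmetry of the zeros gives
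\begin{equation}\label{weil}
\sum_\tau\Phi(w+i\tau)=\log N_A
-\sum_{n<x}\frac{c_n(A)\Lambda(n)}{n}F\leg{\log n}{\lambda}(n^w+n^{-w})
+O\bigl(\log(|w|+2)\bigr).
\end{equation}

Let $a_p$ be the $p$-th coefficient of $L(E,s)$. For $p\nmid2N_ED$ we have
\begin{equation}\label{local}
c_p(E_D)=a_p\leg Dp,\qquad c_{p^2}(E_D)=a_p^2-2p .
\end{equation}
Write $D=d\,q_D^2$ with $d$ square-free and $q_D\ge1$. A prime $p\nmid6N_E$ has
exponent $2$ in $N_{E_D}$ if $p\mid d$, and exponent $0$ otherwise. No prime has
exponent greater than $8$ \cite[\S IV.10]{Si}. Therefore
\begin{equation}\label{cond}
\log N_{E_D}=2\log|D|-4\log q_D+O(1).
\end{equation}

For odd primes $p<x$, and integers $m\ne0$, define
$$
b_p=-\frac{2a_p\log p}{p\lambda}F\leg{\log p}{\lambda},\qquad
P(m,w)=\sum_p b_p\leg mp p^w .
$$
All sums and products involving $b_p$ run over these primes. Since
$|a_p|\le2\sqrt p$ and $uF(u)\le1/4$, we have
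\begin{equation}\label{bp}
|b_p|\le\frac1{\sqrt p},\qquad
|b_p|\le\frac{4\log p}{\lambda\sqrt p}\le\frac3\lambda .
\end{equation}

Rankin--Selberg theory gives, unconditionally,
$\sum_{p\le y}a_p^2(\log p)/p=y+O(ye^{-c\sqrt{\log y}})$ for some $c=c(E)>0$; see
\cite[Chapter 5]{IK} or \cite[Lemma 3]{RS}. By partial summation and Mertens'
theorem, both $\sum_{p\le y}a_p^2(\log p)/p^2$ and $\sum_{p\le y}(\log p)/p$ are
$\log y+O(1)$. Sum by parts once more, using $\int_0^1F(2u)\,du=\frac14$ and
$\int_0^14uF(u)^2\,du=\frac13$. This gives
\begin{equation}\label{rankin}
\sum_p\frac{(a_p^2-2p)\log p}{p^2}F\leg{2\log p}{\lambda}=-\frac\lambda4+O(1),
\qquad \sum_p b_p^2=\frac13+O\leg1\lambda .
\end{equation}

We use (\ref{weil}) first at $w=0$, and then on the line $\re w=1/2+1/\lambda$.

\begin{lem}\label{lem:center}
Put $T(D)=Z(D)+4(\log q_D)/\lambda$. If $W(D/X)\ne0$, then
$$
T(D)=\mu+P(D,0)+O(\eta),\qquad \sum_p b_p^2\leg Dp^2=\frac13+O(\eta).
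$$
\end{lem}

\begin{proof}
Here $|D|\asymp X$, so $2\log|D|=k\lambda+O(k\log\lambda)=k\lambda+O(\eta\lambda)$,
because $k\le\lambda^{1/5}$. Let $K=2N_E|D|$. By Chebyshev's bound,
\begin{equation}\label{bad}
\sum_{p\mid K}\frac{\log p}{\sqrt p}
\le\sum_{p\le\log K}\frac{\log p}{\sqrt p}+\frac{\log K}{\sqrt{\log K}}
\ll\sqrt{\log K}\ll\eta\lambda .
\end{equation}
Take $A=E_D$ and $w=0$ in (\ref{weil}). The left side is $\lambda Z(D)$. On the
right, the terms $n=p^j$ with $j\ge3$ contribute $O(1)$. By (\ref{local}),
(\ref{rankin}) and (\ref{bad}), the primes contribute
$\lambda P(D,0)+O(\eta\lambda)$ and their squares contribute
$\lambda/2+O(\eta\lambda)$. Inserting (\ref{cond}) and dividing by $\lambda$ gives
the first claim. The second follows from (\ref{rankin}), since
$\sum_{p\mid D}b_p^2\le\sum_{p\mid D}|b_p|\ll\eta$ by (\ref{bp}) and (\ref{bad}).
\end{proof}

\begin{lem}\label{lem:edge}
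Let $m\ne0$ be an integer, let $w=1/2+1/\lambda+it$ with $t\in\R$, and put
$Y=|m|(|t|+2)$. Then $P(m,w)\ll\sqrt x\,(\log Y)/\lambda$.
\end{lem}

\begin{proof}
Take $A=E_m$ in (\ref{weil}). By (\ref{cond}), $\log N_A\ll\log Y$. Since
$\Phi(w+i\tau)\ll\sqrt x/(1+(\tau+t)^2)$, the left side is $O(\sqrt x\log Y)$ by
(\ref{count}). On the right, the terms with $n^{-w}$ contribute
$\ll\sum_{n<x}\Lambda(n)/n\ll\lambda$. Each term with $n^w$ is $O(\Lambda(n))$, so
the proper prime powers contribute $O(\sqrt x)$. By (\ref{local}) the primes
contribute $\frac\lambda2P(m,w)$, with an error
$\ll\sum_{p\mid2N_Em}\log p\ll\log Y$. Hence $\lambda P(m,w)\ll\sqrt x\log Y$.
\end{proof}

\section{Moments of the sum over zeros}\label{sec:moments}

Define $Q_r(m,w)$ by
$$
\prod_p\Bigl(1+z\,b_p\leg mp p^w\Bigr)=\sum_{r\ge0}Q_r(m,w)z^r .
$$
Thus $Q_0=1$ and $Q_1=P$. The following estimate is proved in \S\ref{sec:dual}.

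\begin{prop}\label{prop:key}
There is a constant $C\ge1$, depending only on $E$, such that for all $r\ge1$,
$$
\sum_D Q_r(D,0)\,W\leg DX\ll r!\,(C\sqrt x)^r\lambda .
$$
\end{prop}

\begin{proof}[Proof of the Main Theorem]
Write $\av f=\sum_Df(D)W(D/X)\big/\sum_DW(D/X)$. The denominator is
$\asymp X=x^{k/2}\lambda^{2k+2}$, so Proposition \ref{prop:key} gives
\begin{equation}\label{small}
\av{Q_r(\,\cdot\,,0)}\ll k!\,C^k\lambda^{-2k-1}\le1/\lambda\qquad(1\le r\le k).
\end{equation}
Let $e^{\mu z+z^2/6}=\sum_jg_jz^j$. The $g_j$ are positive and their sum is
$O(e^k)$. Multiplying the series for $e^{\mu z}$ and $e^{z^2/6}$ and comparing
with (\ref{Mk}), we find
\begin{equation}\label{Mbound}
M_k=k!\,g_k=\sum_{0\le j\le k/2}\frac{k!\,\mu^{k-2j}}{(k-2j)!\,6^jj!}
\le e^{1/6}\mu^k\le e^{2/3}k^k<2k^k .
\end{equation}

Fix $D$ with $W(D/X)\ne0$, and put $y_p=b_p(\frac Dp)$ and $T=T(D)\ge0$. By
(\ref{bp}) and (\ref{rankin}), $|y_p|\le1/\sqrt3$ and $\sum|y_p|^3\ll1/\lambda$.
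For $|v|\le1/\sqrt3$ we have $\log(1+v)=v-v^2/2+O(|v|^3)$. So Lemma
\ref{lem:center} gives
$$
e^{\mu z+z^2/6}\prod_p(1+zy_p)=\exp\bigl(zT+O(\eta)\bigr)\qquad(|z|\le1).
$$
On the circle $|z|=1/(1+T)$ we have $|e^{zT}|\le e$, so the left side differs
there from $e^{zT}$ by $O(\eta)$. The difference is an entire function of $z$.
Cauchy's inequality for its coefficient of $z^k$ yields
$$
\frac{T^k}{k!}-\sum_{r=0}^kg_{k-r}\,Q_r(D,0)\ll\eta(1+T)^k\le2^k\eta\,(1+T^k).
$$
Multiply by $k!$ and average over $D$. The term $r=0$ gives $M_k$, and by
(\ref{small}) the terms $r\ge1$ give $O(k!\,e^k/\lambda)$. By Stirling's formula,
both $k!\,e^k/\lambda$ and $k!\,2^k\eta$ are $O(k^k/\sqrt\lambda)$. Hence
$$
\av{T^k}=M_k+O\Bigl(\frac{k^k}{\sqrt\lambda}\bigl(1+\av{T^k}\bigr)\Bigr).
$$
Since $k^k/\sqrt\lambda\le\lambda^{-3/10}$ is small, this implies first that
$\av{T^k}\le2M_k+1\le5k^k$, and then that
$$
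\av{T^k}=M_k+O(k^{2k}/\sqrt\lambda).
$$
As $0\le Z\le T$, the upper bound in the Main Theorem is proved.

For the lower bound we use the inequality
\begin{equation}\label{elem}
v^r\le2^rr!\,e^{v/2}\qquad(v\ge0,\ r\ge1).
\end{equation}
At most $2X/q^2$ integers $0<|D|<X$ have $q_D=q$, so
$$
\av{(T-Z)^k}\ll\leg4\lambda^k\sum_{q\ge1}\frac{\log^kq}{q^2}
\le\leg8\lambda^kk!\sum_{q\ge1}q^{-3/2}\ll\leg{8k}\lambda^k .
$$
Now $T^k-Z^k\le k(T-Z)T^{k-1}$, and H\"older's inequality gives
$$
\av{T^k-Z^k}\le k\,\av{(T-Z)^k}^{1/k}\av{T^k}^{1-1/k}\ll k^{k+1}/\lambda .
$$
This is within the stated error term.
\end{proof}

\section{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
The first assertion is the Main Theorem. Next,
$$
M_k-B_k=\sum_{2\le j\le k/2}\binom k{2j}\frac{(2j-1)!!-1}{3^j}\,\mu^{k-2j}.
$$
The sum is empty for $k\le3$. For $k\ge4$ its terms are positive, and the term
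$j=2$ is at least $2/9$. Finally, $\binom k{2j}\le\mu^{2j}/(2j)!$ and
$\mu^k\le B_k$, so the sum is at most
$\bigl(e^{1/6}-\cosh(1/\sqrt3)\bigr)B_k<0.011\,B_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Take $k=\lfloor R/e\rfloor$ and choose $x$ so that $X_k=X$. By the Main Theorem and
(\ref{Mbound}), $\av{Z^k}\le2k^k$ once $X$ is large. Since $Z(D)\ge\ran(E_D)$, the
weighted proportion of $D$ with $\ran(E_D)\ge R$ is at most $2(k/R)^k\le2e^{-k}$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:dual}

We first extend Lemma \ref{lem:edge} from $Q_1$ to every $Q_r$.

\begin{lem}\label{lem:sym}
With $m$, $w$ and $Y$ as in Lemma \ref{lem:edge}, we have
$Q_r(m,w)\ll r!\,(C\sqrt x)^r\,Y^{1/(2\lambda)}$ for all $r\ge1$, where $C\ge1$
depends only on $E$.
\end{lem}

\begin{proof}
Put $y_p=b_p(\frac mp)p^w$. By (\ref{bp}), $|y_p|\le p^{1/\lambda}\le e$. Together
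with Lemma \ref{lem:edge}, this shows that for a suitable $C_0=C_0(E)\ge e$,
$$
\Bigl|\sum_py_p\Bigr|\le H\quad\text{and}\quad\sum_p|y_p|^2\le H^2,
\qquad\text{where }H=C_0\sqrt x\Bigl(1+\frac{\log Y}\lambda\Bigr).
$$
Every complex $v$ satisfies $|1+v|^2=1+2\re v+|v|^2\le\exp(2\re v+|v|^2)$. Hence
$|\prod_p(1+zy_p)|\le e^{3/2}$ on the circle $|z|=1/H$, and Cauchy's inequality
gives $|Q_r(m,w)|\le e^{3/2}H^r$. Now apply (\ref{elem}) with
$v=1+(\log Y)/\lambda$, and take $C=2C_0$.
\end{proof}

We turn to the Proposition. By definition,
\begin{equation}\label{expand}
Q_r(m,w)=\sum_nb_n\,\chi_n(m)\,n^w,\qquad
b_n=\prod_{p\mid n}b_p,\qquad \chi_n(m)=\leg mn,
\end{equation}
where $n$ runs over the finitely many products of $r$ distinct odd primes below
$x$. Each such $n$ is odd, square-free and greater than $1$. The Jacobi symbol
$\chi_n$ is therefore a primitive quadratic character modulo $n$. Its $L$-function
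is entire, is $O_n(|t|+2)$ in the strip $-1/4\le\re s\le2$ (where
$t=\operatorname{Im}s$), and satisfies
$$
L(s,\chi_n)=2(2\pi)^{s-1}n^{1/2-s}\,\Gamma(1-s)
 \sin\Bigl(\frac{\pi(s+\kappa)}2\Bigr)L(1-s,\chi_n),
$$
where $\kappa\in\{0,1\}$ and $\chi_n(-1)=(-1)^\kappa$
\cite[\S\S9.3 and 10.1]{MV}. For $\re s<0$ we may expand $L(1-s,\chi_n)$ in its
Dirichlet series. Both parities are then covered by the single formula
\begin{equation}\label{fe}
L(s,\chi_n)=n^{1/2-s}\sum_{m\ne0}\gamma_{\sgn m}(s)\frac{\chi_n(m)}{|m|^{1-s}},
\qquad
\gamma_\pm(s)=\frac{\Gamma(1-s)}{(2\pi)^{1-s}}
  \Bigl(\sin\frac{\pi s}2\pm\cos\frac{\pi s}2\Bigr),
\end{equation}
as one sees by adding the terms $m$ and $-m$.

Let $\epsilon=\pm1$ be the sign of the support of $W$, and put
$\widetilde W(s)=\int_0^\infty W(\epsilon u)u^{s-1}\,du$. This function is entire,
and two integrations by parts give $\widetilde W(s)\ll(|t|+2)^{-2}$ in the strip
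above. Apply Mellin inversion on $\re s=2$ and move the line to
$\re s=-1/\lambda$. No pole is crossed, so
$$
\sum_D\chi_n(D)W\leg DX
=\frac{\chi_n(\epsilon)}{2\pi i}\int_{(-1/\lambda)}
   \widetilde W(s)X^sL(s,\chi_n)\,ds .
$$
Insert (\ref{fe}), multiply by $b_n$ and sum over $n$. By (\ref{expand}) we obtain
the identity
$$
\sum_DQ_r(D,0)W\leg DX
=\frac1{2\pi i}\int_{(-1/\lambda)}\widetilde W(s)X^s
  \sum_{m\ne0}\gamma_{\sgn m}(s)\frac{Q_r(\epsilon m,\frac12-s)}{|m|^{1-s}}\,ds .
$$
On this line $|X^s|\le1$, and $\gamma_\pm(s)\ll(|t|+2)^{1/2+1/\lambda}$ by
Stirling's formula. Also $\re(\frac12-s)=\frac12+\frac1\lambda$, so Lemma
\ref{lem:sym} applies. The right side is therefore
$$
\ll r!\,(C\sqrt x)^r\sum_{m\ge1}m^{-1-1/(2\lambda)}
   \int_\R(|t|+2)^{-3/2+3/(2\lambda)}\,dt .
$$
The sum is $O(\lambda)$, and the integral is $O(1)$ because $\lambda\ge4$. This
proves Proposition \ref{prop:key}, and with it the Main Theorem. \qed

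\end{document}
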